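\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathrm{R}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\IRw}{\mathrm{IR}_{\mathrm{w}}}
\newcommand{\E}{\mathbb{E}}

\title{The gap between strong and weak induced Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are two standard versions of the induced Ramsey number of a graph $H$. The strong number $\IR(H)$ asks for a monochromatic copy of $H$ that is induced in the host graph, and the weak number $\IRw(H)$ for one that is induced in its own color class. How far apart can they be? Axenovich recently showed that their ratio is unbounded, with $k$-vertex examples where it is $\Omega((\log k)^{0.27})$.

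We construct connected bipartite graphs on $k$ vertices for which the ratio is $\Omega(k)$, and determine both numbers up to a constant factor for a natural family of such graphs. We also show that the two numbers can differ by a power: there are $\delta>0$ and infinitely many graphs with $\IR(H)\ge \IRw(H)^{1+\delta}$. These results hold for any fixed number of colors. The proof uses a dichotomy. A color class is either locally sparse, and then supplies the nonedges of $H$ itself, or it has a small dense spot, which makes it much cheaper to embed $H$ with its two sides exchanged. A separate short argument gives a linear gap between weak induced and classical Ramsey numbers.
\end{abstract}

\section{Introduction}

The Ramsey number $\R(H;r)$ is the least $N$ such that every $r$-coloring of the edges of $K_N$ has a monochromatic copy of $H$. The \emph{strong induced Ramsey number} $\IR(H;r)$ is the least number of vertices in a graph $\Gamma$ such that every $r$-coloring of the edges of $\Gamma$ has a monochromatic copy of $H$ that is induced in $\Gamma$. We call such a copy \emph{strong}, and omit $r$ from the notation when $r=2$. Deuber \cite{Deuber}, Erd\H{o}s, Hajnal, and P\'osa \cite{EHP}, and R\"odl \cite{Rodl} proved that these numbers are finite. Arag\~ao, Campos, Dahia, Filipe, and Marciano \cite{ACDFM} proved Erd\H{o}s's conjecture that $\IR(H)$ is at most exponential in the number of vertices of $H$. Shorter proofs were found by Nenadov \cite{Nenadov} and Axenovich \cite{Axenovich}.

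Gorgol and \L uczak \cite{GL} introduced a second version. A monochromatic copy of $H$ is \emph{weak} if it is induced in the graph formed by the edges of its own color. Its nonedges may thus be nonedges of $\Gamma$ or edges of other colors. Replacing strong copies by weak ones in the definition above gives the \emph{weak induced Ramsey number} $\IRw(H;r)$. Clearly
\[
\R(H;r)\le \IRw(H;r)\le \IR(H;r).
\]
A host that works in the weak sense must still contain $H$ as an induced subgraph, since all its edges may receive the same color. So it is not evident that the relaxation saves much. The following question is the subject of \cite{Axenovich}.

\begin{problem}\label{prob}
How large can the ratios $\IR(H)/\IRw(H)$ and $\IRw(H)/\R(H)$ be for a graph $H$ on $k$ vertices?
\end{problem}

Little was known about the first ratio until recently. Kostochka and Sheikh \cite{KS} obtained a ratio of $5/4$ in an off-diagonal variant. Axenovich \cite{Axenovich} proved that the ratio is unbounded, by constructing connected bipartite graphs with
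\[
\IR(H)\ge c(\log k)^{0.27}\,\IRw(H).
\]
Our main result replaces this power of $\log k$ by $k$. It also shows that the logarithms of the two numbers need not be asymptotically equal.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there are $c,\delta>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every sufficiently large $k$, some connected bipartite graph $H$ on $k$ vertices satisfies
\[
\IR(H;r)\ge ck\cdot\IRw(H;r).
\]
\item[(ii)] Infinitely many connected bipartite graphs $H$ satisfy
\[
\IR(H;r)\ge \IRw(H;r)^{1+\delta}.
\]
\end{enumerate}
\end{theorem}

We do not prove an upper bound on the ratio for general $H$, so the exact order of the maximum in Problem \ref{prob} remains open.

The graphs are easy to describe. For integers $a\ge t\ge1$ and $h\ge0$, let $H_t(a,h)$ be the following bipartite graph. One part consists of $a+h$ \emph{centers}, of which $a$ are \emph{special} and $h$ are \emph{plain}. The other part has one \emph{outer vertex} for each set $T$ of $t$ special centers. This vertex is adjacent to every center that is not in $T$. Theorem \ref{thm:main} follows from the next result, with $t=3$ for part (i) and $t$ proportional to $a$ for part (ii).

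\begin{theorem}\label{thm:bounds}
For every $r\ge2$ there are $C>1$ and $\gamma>0$ such that the following holds for all sufficiently large $a$. Let $3\le t\le\gamma a$ and $\ell=\binom at$, and let $H$ be obtained from $H_t(a,a)$ by deleting at most half of the outer vertices. Then
\[
\IRw(H;r)\le C^{t}\,r^{2a}\log a
\qquad\text{and}\qquad
\IR(H;r)\ge C^{-t}\,\ell\, r^{2a}\log a .
\]
\end{theorem}

The idea of prescribing many different neighborhoods on one set of centers is due to Axenovich \cite{Axenovich}. Its effect is visible in a random coloring. Once the centers are placed, the host graph allows each other vertex at most one role in a strong copy. In a weak copy the role can be decided by the coloring, so in a nearly complete host many vertices are candidates for every role. This accounts for the factor $\ell$.

The difficulty is to obtain this saving in an arbitrary coloring. In \cite{Axenovich} this is done by an energy increment argument, whose cost restricts the number of centers to $O(\log\log k)$. We use instead that the host can be entered from either side. Take a nearly complete random bipartite graph with parts $X$ and $Y$ of equal size, and let $G$ be its densest color class. If $G$ has no small dense spot, dependent random choice gives an induced copy of $H$ in $G$ with centers in $X$. Otherwise, some $j=O(\log \ell)$ vertices of $Y$ have exponentially more common neighbors, as a function of $j$, than the density of $G$ predicts. We make them plain centers and put all other centers in $Y$ as well. The gain is a large power of $\ell$. It pays for taking every nonedge of $H$ from the few nonedges of the host.

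Subsection \ref{sub:sharp} states matching bounds for the case $t=3$. Subsection \ref{sub:classical} treats the second ratio in Problem \ref{prob}.

\subsection{Sharpness of Theorem \ref{thm:bounds}}\label{sub:sharp}

For $t=3$ we find the order of magnitude of all three Ramsey numbers. The weak number is within a constant factor of the classical one, and the strong number is larger by a factor proportional to the number of vertices.

\begin{theorem}\label{thm:sharp}
Fix $r\ge2$, let $H=H_3(a,a)$, and let $k=2a+\binom a3$ be its number of vertices. Then
\[
\R(H;r)=\Theta(r^{2a}\log a),\qquad
\IRw(H;r)=\Theta(r^{2a}\log a),\qquad
\IR(H;r)=\Theta(k\,r^{2a}\log a).
\]
\end{theorem}

\subsection{Weak induced versus classical Ramsey numbers}\label{sub:classical}

Fox and Sudakov \cite{FSind} showed that $\IRw(H)/\R(H)$ is unbounded, already for trees. Axenovich \cite{Axenovich} found connected bipartite graphs on $k$ vertices for which this ratio is $\Omega(k/\log^2k)$. If $H$ is allowed to contain a clique, the logarithmic factors can be removed.

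\begin{theorem}\label{thm:classical}
There are connected graphs $H$ on $k$ vertices with $\IRw(H)\ge(1/2-o(1))\,k\cdot\R(H)$ as $k\to\infty$.
\end{theorem}

Here we do not know the order of either number. We compare both with the Ramsey number of the clique.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:lower} proves the lower bounds in Theorems \ref{thm:bounds} and \ref{thm:sharp}. Section \ref{sec:embed} contains the embedding lemma. In Section \ref{sec:upper} we use it to prove the upper bounds, and deduce Theorem \ref{thm:main}. Theorem \ref{thm:classical} is proved in Section \ref{sec:classical}, and Section \ref{sec:conc} lists some open questions.

\medskip
\noindent\textbf{Notation.} Logarithms are natural unless a base is shown. The number $r$ of colors is fixed, implicit constants may depend on it, and $a$ is always sufficiently large in terms of $r$. We write $e_G(A,B)$ for the number of edges of $G$ between disjoint sets $A$ and $B$, and $G[A,B]$ for the bipartite graph they form. In Sections \ref{sec:lower}--\ref{sec:upper} we have $3\le t\le a/2$ and $\ell=\binom at$, so that
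\begin{equation}\label{eq:ell}
\ell\ge\binom a3\qquad\text{and}\qquad 2^t\le (a/t)^t\le\ell\le2^a .
\end{equation}

\section{Lower bounds from random colorings}\label{sec:lower}

Both bounds in this section come from coloring each edge independently and uniformly at random. A direct first moment calculation, as in \cite[Lemma 5]{Axenovich}, gives the next lemma up to a factor of order $\log\ell$. We gain that factor from the fact that every outer vertex needs its own candidate.

\begin{lemma}\label{lem:strong}
Let $H$ consist of all the centers and $m\ge\ell/2$ of the outer vertices of $H_t(a,a)$. Then
\[
\IR(H;r)>\tfrac1{32}\,m\,r^{2a-t}\log\ell .
\]
\end{lemma}

\begin{proof}
Put $d=2a-t$, and color at random a graph $\Gamma$ on $N\le mr^d(\log\ell)/32$ vertices. Fix a color and an injective placement of the centers in $\Gamma$. For each outer vertex $w$ of $H$, let $V_w$ be the set of unused vertices of $\Gamma$ whose neighbors among the placed centers are exactly the images of the neighbors of $w$. Distinct outer vertices have distinct neighborhoods, so the sets $V_w$ are disjoint. Hence at least $m/2$ of them have size at most $2N/m\le r^d(\log\ell)/16$.

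If the placement extends to a strong copy in the chosen color, then each $V_w$ contains a vertex whose $d$ edges to the centers all have that color. These events are independent for different $w$. When $|V_w|\le r^d(\log\ell)/16$, the event for $w$ fails with probability
\[
(1-r^{-d})^{|V_w|}\ge \exp(-2r^{-d}|V_w|)\ge\ell^{-1/8}.
\]
Thus a strong copy exists with probability at most $rN^{2a}\exp(-\ell^{7/8}/4)$. By \eqref{eq:ell} we have $N^{2a}=\exp(O(a^2))$ and $\ell^{7/8}=\Omega(a^{21/8})$, so this probability is less than $1$.
\end{proof}

In an ordinary copy, a vertex with extra neighbors among the centers can take several roles. For $t=3$ there are too few such vertices to matter.

\begin{lemma}\label{lem:ordinary}
We have $\R(H_3(a,a);r)>\frac18r^{2a-3}\log a$.
\end{lemma}

\begin{proof}
Put $d=2a-3$ and $\ell=\binom a3$, and color $K_N$ at random, where $N\le r^d(\log a)/8$. Fix a color, say red, and a placement of the centers. Call an outer vertex of $H_3(a,a)$ \emph{unmatched} if no unused vertex has exactly the corresponding red neighborhood among the centers. Call an unused vertex \emph{rich} if it has more than $d$ red neighbors among the centers. A red copy extending the placement must send each unmatched vertex to a rich one.

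Let $q=\ell a^{-1/4}/2$. Each outer vertex is unmatched with probability at least $(1-r^{-d})^N\ge a^{-1/4}$. These events say that distinct bins are empty in an experiment with independent balls. Their indicators are therefore negatively associated, and Chernoff's bound applies to their sum \cite{DR}. So fewer than $q$ outer vertices are unmatched with probability at most $e^{-q/4}$.

The number of rich vertices is binomial with mean at most $N\binom{2a}2r^{-d-1}=O(a^2\log a)=o(q)$. It is therefore at least $q$ with probability at most $2^{-q}$. Since $q=\Omega(a^{11/4})$, a union bound over the $rN^{2a}=\exp(O(a^2))$ choices of color and placement completes the proof.
\end{proof}

\section{Embedding in locally sparse graphs}\label{sec:embed}

We say that a bipartite graph $\Gamma$ with ordered parts $(X,Y)$ is \emph{$(c,u,v)$-sparse} if
\[
e_\Gamma(A,B)\le(1-c)|A||B|
\]
whenever $A\subseteq X$ and $B\subseteq Y$ satisfy $|A|\ge u$ and $|B|\ge v$. By averaging, it is enough to check this when $|A|=\lceil u\rceil$ and $|B|=\lceil v\rceil$. This is an unbalanced form of the sparseness condition that Fox, Nenadov, and Pham \cite{FNP} used to find copies of a bipartite graph in a subgraph $G\subseteq\Gamma$ that are induced in $\Gamma$. As in their work, we obtain nonedges from the following consequence.
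\begin{equation}\label{eq:few}
\text{\parbox{0.82\textwidth}{If $B\subseteq Y$ and $|B|\ge v$, then fewer than $u$ vertices of $X$ have fewer than $c|B|$ nonneighbors in $B$ in the graph $\Gamma$.}}
\end{equation}

The first step of the next proof is the dependent random choice argument of Conlon \cite{Conlon} and of Fox and Sudakov \cite{FSdens}. It matters for us that the required size of $Y$ has no factor $\ell$. The union bound over the outer vertices is paid for entirely by the ratio $|X|/u$.

\begin{lemma}\label{lem:embed}
There is an integer $D=D(r)\ge1$ with the following property. Let $0\le h\le a$, $0<c\le1$, $u,v\ge1$, and $\frac1{2r}\le p\le1$. Let $\Gamma$ be a $(c,u,v)$-sparse bipartite graph with parts $(X,Y)$, and let $G\subseteq\Gamma$ have at least $p|X||Y|$ edges. If
\[
|X|\ge\ell^{D}u\qquad\text{and}\qquad |Y|\ge 2v\,c^{1-t}\,p^{-(a+h)},
\]
then $G$ contains a copy of $H_t(a,h)$ that is induced in $\Gamma$ and has its centers in $X$ and its outer vertices in $Y$.
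\end{lemma}

\begin{proof}
Put $d=a+h-t$, $b=vc^{1-t}$, and $s=\lceil\log_2(8\ell)\rceil$. Call a tuple in $X^d$ \emph{poor} if its entries have fewer than $b$ common neighbors in $G$. Pick $s$ vertices of $Y$ independently and uniformly. Let $U$ be their common neighborhood in $G$, and let $P$ be the number of poor tuples in $U^d$.

Write $\mu=(p^s|X|)^d$. Two applications of convexity give $\E|U|^d\ge(\E|U|)^d\ge\mu$. Since $b/|Y|\le p^d/2$, we also have
\[
\E P\le|X|^d(b/|Y|)^s\le2^{-s}\mu .
\]
Hence some outcome satisfies $|U|^d-2^{s-1}P\ge\mu/2$, and we fix it. Then
\[
P\le\frac{|U|^d}{4\ell}\qquad\text{and}\qquad |U|\ge\frac{p^s|X|}2\ge 8t\ell u .
\]
The last inequality holds for a suitable $D=D(r)$, because $p^s\ge(16\ell)^{-\log_2(2r)}$ and $t\le\ell$.

Now choose $x_1,\dots,x_{a+h}$ independently and uniformly from $U$. The first $a$ of them will be the special centers. Say that a $t$-set $T\subseteq\{1,\dots,a\}$ is \emph{served} if some $y_T\in Y$ is adjacent in $G$ to every $x_i$ with $i\notin T$, and is adjacent in $\Gamma$ to no $x_i$ with $i\in T$.

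Fix $T$, and first reveal the vertices $x_i$ with $i\notin T$. Except with probability at most $1/(4\ell)$, their common neighborhood $B_0$ in $G$ has size at least $b$. Reveal the other $t$ vertices one at a time, and let $B_i$ consist of the vertices of $B_{i-1}$ that are nonadjacent in $\Gamma$ to the $i$th of them. If $|B_{i-1}|\ge c^{i-1}b$, then $|B_{i-1}|\ge v$. By \eqref{eq:few} we then have $|B_i|\ge c^ib$, except with probability at most $u/|U|$. If none of these steps fails, $B_t$ is nonempty and $T$ is served. So $T$ is not served with probability at most
\[
\frac1{4\ell}+\frac{tu}{|U|}\le\frac3{8\ell}.
\]

Two of the $x_i$ coincide with probability at most $2a^2/|U|\le a^2/(12\ell)<1/2$. With positive probability, therefore, the $x_i$ are distinct and all $\ell$ sets $T$ are served. The vertices $y_T$ are then distinct, as they have different neighborhoods among the $x_i$. Since $X$ and $Y$ are independent in $\Gamma$, we have found the required copy.
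\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $D$ be as in Lemma \ref{lem:embed}, and suppose that $3\le t\le\gamma a$. Set
\[
\eta=\frac ta,\qquad p=\frac{1-4\eta}r,\qquad
j=\big\lceil(D+4)\log_{3/2}\ell\big\rceil,\qquad
v_0=\big\lceil20(D+1)\eta^{-1}\log\ell\big\rceil .
\]
Since $\ell\le(e/\gamma)^{\gamma a}$, we can choose $\gamma=\gamma(r)\le1/36$ so small that $\ell^{D+1}\le2^a$ and $j\le a$. Then $\frac1{2r}\le p\le\frac12$. Moreover,
\begin{equation}\label{eq:params}
p^{-2a}\le e^{9t}r^{2a}
\qquad\text{and}\qquad
2v_0(2/\eta)^{t-1}\le21(D+1)\,2^t\ell\log\ell\le\ell^3 ,
\end{equation}
where the second chain of inequalities uses \eqref{eq:ell}. The following lemma supplies the host graph.

\begin{lemma}\label{lem:host}
Let $n\ge4^a$ and $u=n/\ell^{D+1}$. There is a bipartite graph $\Gamma$ with two parts of size $n$ and at least $(1-2\eta)n^2$ edges that is $(\eta/2,u,v_0)$-sparse for both orderings of its parts.
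\end{lemma}

\begin{proof}
Delete each edge of $K_{n,n}$ independently with probability $\eta$. With high probability at least $(1-2\eta)n^2$ edges remain. Put $u'=\lceil u\rceil$. By Chernoff's bound, given sets of sizes $u'$ and $v_0$ in opposite parts have fewer than $\eta u'v_0/2$ nonedges between them with probability at most
\[
\exp(-\eta u'v_0/8)\le\ell^{-2(D+1)u'}.
\]
We have $u'\ge n/2^a\ge\sqrt n\ge v_0\log n$, since $v_0=O(a^2)$. So the number of such pairs of sets is at most
\[
2\binom n{u'}n^{v_0}\le2\big(e^2\ell^{D+1}\big)^{u'}.
\]
The lemma follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The lower bound follows from Lemma \ref{lem:strong}, as $\ell\ge a$. For the upper bound it suffices to consider $H=H_t(a,a)$, because a weak copy of this graph contains a weak copy of each of its induced subgraphs. Let
\[
n=\big\lceil4j\cdot8^t\,p^{-2a}\big\rceil .
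\]
By \eqref{eq:params} and the bound $j=O(t\log a)$, we have $2n\le C^tr^{2a}\log a$ for a suitable $C=C(r)$. Let $\Gamma$ and $u$ be given by Lemma \ref{lem:host}, and call the parts $X$ and $Y$. We show that every $r$-coloring of $\Gamma$ has a weak copy of $H$.

Let $G$ be a color class with at least $(1-2\eta)n^2/r$ edges. Let $X'$ be the set of vertices of $X$ that have degree at least $(1-3\eta)n/r$ in $G$. At least $\eta n^2/r$ edges of $G$ meet $X'$, so
\[
|X'|\ge\eta n/r\ge n/\ell=\ell^Du .
\]
The graph $G'=G[X',Y]$ has density at least $p$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $G'$ is $(1/8,u,2j)$-sparse.} Apply Lemma \ref{lem:embed} with $G'$ in the role of both graphs, and with $h=a$, $c=1/8$, and $v=2j$. The condition on $|Y|$ holds by the choice of $n$. We obtain an induced copy of $H$ in $G'$. As $G'$ is an induced subgraph of $G$, this is a weak copy.

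\medskip
\noindent\textbf{Case 2: $G'$ is not $(1/8,u,2j)$-sparse.} Then there are $A\subseteq X'$ and $B\subseteq Y$ with $|A|\ge u$, $|B|=2j$, and $e_G(A,B)>\frac78|A||B|$. The average degree from $A$ to $B$ exceeds $7j/4$. By convexity, the expected number of common neighbors in $A$ of a random $j$-subset of $B$ is at least
\[
|A|\prod_{i=0}^{j-1}\frac{7j/4-i}{2j-i}\ge(3/4)^j|A| .
\]
So there are a $j$-set $J\subseteq B$ and a set $Z\subseteq A$ that are completely joined in $G$, with
\begin{equation}\label{eq:gain}
|Z|\ge(3/4)^j\,\frac n{\ell^{D+1}}\ge\ell^3\,2^{-j}n .
\end{equation}
Here we used $(3/2)^j\ge\ell^{D+4}$.

We now exchange the roles of the two sides, and look for the remaining centers in $Y\setminus J$ and for the outer vertices in $Z$. With the parts ordered as $(Y\setminus J,Z)$, the graph $\Gamma[Y\setminus J,Z]$ is $(\eta/2,u,v_0)$-sparse. Since $Z\subseteq X'$, each vertex of $Z$ has at least $(1-3\eta)n/r-j\ge pn$ neighbors in $Y\setminus J$ in the graph $G$. Thus $G[Y\setminus J,Z]$ has density at least $p$. Also $|Y\setminus J|\ge n/2\ge\ell^Du$. Finally, \eqref{eq:params} and \eqref{eq:gain} give
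\[
2v_0(2/\eta)^{t-1}p^{-(2a-j)}\le\ell^3\,p^{-2a}\,2^{-j}\le\ell^3\,2^{-j}n\le|Z| .
\]

Lemma \ref{lem:embed} therefore applies with $h=a-j$. It gives a copy of $H_t(a,a-j)$ in $G$ that is induced in $\Gamma$, with centers in $Y\setminus J$ and outer vertices in $Z$. The vertices of $J$ are adjacent in $G$ to all these outer vertices, and $Y$ is independent in $\Gamma$. Adding $J$ to the set of plain centers yields a strong, and hence also a weak, copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:ordinary} and Theorem \ref{thm:bounds} with $t=3$ give everything except the upper bound on $\IR(H;r)$. For this, take the graph $\Gamma$ of Lemma \ref{lem:host} with
\[
n=\big\lceil2v_0(2/\eta)^2p^{-2a}\big\rceil=O(k\,r^{2a}\log a),
\]
where the estimate follows from \eqref{eq:params}. In any $r$-coloring of $\Gamma$, some color class $G$ has density at least $p$. Lemma \ref{lem:embed}, applied to $G\subseteq\Gamma$ with $h=a$, $c=\eta/2$, and $v=v_0$, gives a strong copy of $H$.
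\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), let $a$ be the least integer with $2a+\binom a3\ge k$, and put $m=k-2a$. Then $\frac12\binom a3\le m\le\binom a3$ when $k$ is large. Let $H$ consist of all the centers and any $m$ outer vertices of $H_3(a,a)$. The plain centers are adjacent to all outer vertices, and each special center has a neighbor because $m>\binom{a-1}2$. So $H$ is a connected bipartite graph on $k$ vertices. By Theorem \ref{thm:bounds},
\[
\IR(H;r)/\IRw(H;r)\ge C^{-6}\binom a3=\Omega(k).
\]

For (ii), let $\gamma'=\min(\gamma,C^{-4})$, $t=\lfloor\gamma'a\rfloor$, and $H=H_t(a,a)$. This graph is connected and bipartite, and $\ell\ge(a/t)^t\ge C^{4t}$. Theorem \ref{thm:bounds} gives
\[
\IR(H;r)/\IRw(H;r)\ge C^{2t}=e^{\Omega(a)}
\qquad\text{and}\qquad
\IRw(H;r)\le e^{O(a)}.
\]
Hence the ratio is at least $\IRw(H;r)^\delta$ for some $\delta=\delta(r)>0$ and all large $a$.
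\end{proof}

\section{A clique with a pendant star}\label{sec:classical}

In this section we use two colors, and $R(s,s')$ denotes the usual Ramsey number of a red $K_s$ versus a blue $K_{s'}$. Lower bounds on induced Ramsey numbers in terms of independence and clique numbers were given by Gorgol \cite{Gorgol}. The coloring below also uses the standard device, found in the work of Burr, Erd\H{o}s, and Lov\'asz \cite{BEL}, of blowing up a Ramsey coloring along independent sets of the host.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $s=\lceil6\log_2k\rceil$, and obtain $H$ from $K_s$ by attaching $k-s$ pendant edges to one vertex. This graph is connected and has independence number $\alpha=k-s+1$.

We first show that $\R(H)\le N:=R(s,s)+2sk$. Consider a red--blue coloring of $K_N$. It is enough to find a monochromatic $K_s$ with a vertex of degree at least $k$ in the same color. If at least $sk$ vertices have red degree less than $k$, then a greedy choice among them gives a blue $K_s$, and its vertices have blue degree at least $N-k\ge k$. The same holds with the colors exchanged. In the remaining case at least $R(s,s)$ vertices have degree at least $k$ in both colors, and any monochromatic $K_s$ among them will do.

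Next we show that $\IRw(H)>\alpha(R(s-1,s)-1)$. Let $\Gamma$ have at most this many vertices. Choose a maximal family $I_1,\dots,I_q$ of disjoint independent sets of size $\alpha$, and note that $q<R(s-1,s)$. Let $V_1$ be their union and $V_2$ the set of remaining vertices. Take a coloring of $K_q$ with no red $K_{s-1}$ and no blue $K_s$, and give every edge between $I_i$ and $I_{i'}$ the color of $ii'$. Color the edges inside $V_2$ blue, and the edges between $V_1$ and $V_2$ red.

A red clique has at most $s-2$ vertices in $V_1$ and at most one in $V_2$, so there is no red copy of $H$. As $H$ is connected, a blue copy lies inside $V_1$ or inside $V_2$. There is no blue $K_s$ in $V_1$. A weak blue copy in $V_2$ would be induced in $\Gamma$, since all edges there are blue. It would then contain an independent set of $\Gamma$ of size $\alpha$, contradicting maximality.

To conclude, we use the recurrence $R(s,s)\le2R(s-1,s)$ of Erd\H{o}s and Szekeres \cite{ES}, and the bound $R(s,s)\ge2^{s/2}\ge k^3$ of Erd\H{o}s \cite{Erdos}. They give
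\[
\frac{\IRw(H)}{\R(H)}\ge\frac{(k-s+1)\,(R(s,s)/2-1)}{R(s,s)+2sk}=\Big(\frac12-o(1)\Big)k .\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{Superlinear gaps.} Our separation comes from the number of roles that one host vertex can play, and this number is at most $k$. We do not know whether $\IR(H)/\IRw(H)$, or even $\IR(H)/\R(H)$, can grow faster than linearly in the number of vertices of $H$. In the other direction, we do not know whether either ratio is bounded by a polynomial.

\medskip
\noindent\textbf{The best power.} We made no attempt to optimize $\delta$ in Theorem \ref{thm:main}(ii). It would be interesting to know how large $\log\IR(H)/\log\IRw(H)$ can be.

\medskip
\noindent\textbf{Sparse graphs.} The graphs in Theorem \ref{thm:main}(i) have degeneracy $\Theta(k^{1/3})$. Those in part (ii) have degeneracy $\Theta(\log k)$, and their ratio is still a positive power of $k$. Can the ratio be a positive power of $k$ for graphs of bounded degeneracy?

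\end{document}
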